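\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^2}
\newcommand{\intr}{\int_{\mathbb{R}^2}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Blow up at infinity: a short proof]{Blow up at infinity in the SU(3) Chern-Simons model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuo, Lee and Lin showed that a non-degenerate solution of the Abelian Chern-Simons equation with large enough flux generates a family of non-topological solutions of the $SU(3)$ Chern-Simons system in $\RN$, whose second component blows up at infinity. We give a short proof of their theorem. We take as unknowns the two flux densities, each at its own scale. The system then becomes a small $C^1$ perturbation of a triangular one, and the implicit function theorem applies. No corrected approximate solution and no finite dimensional reduction are needed.
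\end{abstract}

\maketitle

\section{Introduction}

In the self-dual Abelian Chern-Simons-Higgs theory of Hong, Kim, Pac \cite{HKP} and Jackiw, Weinberg \cite{JW}, planar vortices correspond to solutions of
\begin{equation}\label{cs1}
\Delta v+e^{v}(1-e^{v})=4\pi\sum_{j=1}^{N_1}\delta_{p_j}\quad\mbox{in }\RN .
\end{equation}
The vortex points $p_j$ may be repeated. We are interested in non-topological solutions, with
\begin{equation}\label{asymp}
v(x)=-2(\gamma-N_1)\ln|x|+O(1)\quad\mbox{as }|x|\to\infty ,
\end{equation}
where $4\pi\gamma$ is the total flux. Chae and Imanuvilov \cite{CI} found such solutions by perturbing the Liouville equation, and Chan, Fu and Lin \cite{CFL} analyzed the radial ones. Choe, Kim and Lin \cite{CKL} obtained them for arbitrary $p_j$ and for all $\gamma>2N_1+2$ outside a finite set.

\begin{definition}\label{nondeg}
A solution $v$ of \eqref{cs1} is non-degenerate if $w=0$ is the only bounded solution of $\Delta w+e^v(1-2e^v)w=0$ in $\RN$.
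\end{definition}

For the gauge group $SU(3)$, the non-Abelian theory of Kao, Lee \cite{KL} and Dunne \cite{D} leads to the system
\begin{equation}\label{cs4}
\left\{
\begin{array}{l}
\Delta v_1+2F_1-F_2=4\pi\sum_{j=1}^{N_1}\delta_{p_j}\\[2pt]
\Delta v_2+2F_2-F_1=4\pi\sum_{j=1}^{N_2}\delta_{q_j}
\end{array}
\right.\quad\mbox{in }\RN,
\end{equation}
where
\[
F_1=e^{v_1}(1-2e^{v_1}+e^{v_2}),\qquad F_2=e^{v_2}(1-2e^{v_2}+e^{v_1}).
\]
Yang \cite{Y} constructed solutions that tend to zero at infinity. Much less is known about non-topological solutions, that is, about the boundary condition
\begin{equation}\label{q1}
v_i(x)=-2\beta_i\ln|x|+O(1)\quad\mbox{as }|x|\to\infty,\qquad\beta_i>1,\quad i=1,2 .
\end{equation}
Ao, Lin and Wei \cite{ALW} found some by perturbing the Toda system. In the radial case, Huang and Lin \cite{HL} classified the possible behaviors at infinity, and Choe, Kim and Lin \cite{CKL2} solved \eqref{cs4}--\eqref{q1} for $(\beta_1,\beta_2)$ in an explicit region. One side of that region is
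\[
\ell_1=\{(\beta_1,\beta_2)\ |\ \beta_1>1,\ \beta_2-\beta_1=N_1+2N_2+3\},
\]
and compactness fails along it.

\medskip\noindent
\textbf{Theorem A.} \cite{CKL2,CKL3} \emph{If all vortex points lie at the origin, each point of $\ell_1$ is the limit of the exponents of a sequence of radial non-topological solutions $(v_{1,n},v_{2,n})$ of \eqref{cs4}, for which $v_{1,n}+\ln2$ converges locally to a solution of \eqref{cs1} and $v_{2,n}\to-\infty$ locally.}
\medskip

Kuo, Lee and Lin \cite{KLL} extended this phenomenon to arbitrary vortex points, under a non-degeneracy assumption. For $(\beta_1,\beta_2)\in\ell_1$ put
\begin{equation}\label{ga1}
\gamma_1:=\tfrac23(2N_1+2\beta_1+N_2+\beta_2)=2(N_1+N_2+\beta_1+1).
\end{equation}
Our purpose is to give a simple proof of the following result. Parts (i) and (ii) contain their main theorem \cite[Theorem 1.2]{KLL}, and part (iii) records the profile of the bubble at infinity.

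\begin{theorem}\label{main}
Let $(\beta_1,\beta_2)\in\ell_1$, and let the points $p_j,q_j$ be arbitrary. Suppose that \eqref{cs1} has a non-degenerate solution $v$ which satisfies \eqref{asymp} with $\gamma=\gamma_1$. Then for every small $\e>0$ the system \eqref{cs4} has a solution $(v_{1,\e},v_{2,\e})$ with the following properties.

(i) $v_{i,\e}(x)=-2\beta_{i,\e}\ln|x|+O(1)$ as $|x|\to\infty$, where $\beta_{i,\e}>1$ and $\lim_{\e\to0}\beta_{i,\e}=\beta_i$ for $i=1,2$.

(ii) As $\e\to0$, $v_{1,\e}-(v-\ln2)\to0$ in $C^0_{\rm loc}(\RN)$ and $v_{2,\e}\to-\infty$ uniformly in $\RN$.

(iii) As $\e\to0$, with $m=\beta_2-1$,
\[
\e^{-2}e^{v_{2,\e}(y/\e)}\to|y|^{2m-2}\Big(1+\frac{|y|^{2m}}{4m^2}\Big)^{-2}\quad\mbox{in }L^1(\RN)\cap L^\infty(\RN).
\]
\end{theorem}

To our knowledge, the only earlier proof is the one in \cite{KLL}. It builds an approximate solution and corrects it to the next order. It inverts a coupled linear operator, depending singularly on $\e$, by a contradiction argument. When $\gamma_1$ is an even integer, the limiting Liouville equation has two extra kernel elements, and a two-dimensional reduced problem must also be computed and solved. We avoid all of this by two observations.

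First, the coupling is singular only because of the choice of unknowns. We solve for the densities $F_1(x)$ and $\e^{-2}F_2(y/\e)$ in a weighted supremum norm, and recover $v_1,v_2$ as their logarithmic potentials. The resulting map converges in $C^1$ as $\e\to0$, and its limit is triangular. So only two scalar operators, both independent of $\e$, have to be inverted.

Second, the theorem prescribes only the \emph{limit} of the exponents. Non-degeneracy allows us to move the flux of $v$ slightly. We may therefore work with values of $\gamma$ that are not even integers, and let $\gamma\to\gamma_1$ slowly as $\e\to0$. When $\gamma_1$ is even, this gives no rate of convergence in $\e$. No rate is asserted in \cite[Theorem 1.2]{KLL}, although the construction there keeps $\gamma$ fixed and yields finer asymptotics.

Several ingredients come from earlier work. The use of a different scale for each component, and the two limiting equations, are due to \cite{KLL}. That paper, following Lin and Yan \cite{LY}, also accounts for the effect of one component on the other by a potential. A linear combination of the components which partly decouples the system is used by Choe, Kim, Lee and Lin \cite{CKLL} for mixed type solutions. Applying the implicit function theorem at a Liouville bubble goes back, in this subject, to \cite{CI}. The kernel of the linearized Liouville equation is known \cite{CI,CL,DEM}, and we include the short computation. Apart from textbook facts, the proof is self-contained.

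In Section \ref{sec2} we rewrite the system for the densities and state two propositions. Theorem \ref{main} is deduced from them in Section \ref{sec3}. Section \ref{sec4} treats the linearized operators, and Section \ref{sec5} contains the estimates.

\section{Integral formulation and linearized operator}\label{sec2}

\subsection{Logarithmic potentials}
Fix $0<\sigma<\min\{1,\beta_1-1\}$ and write $\rho(x)=1+|x|$. Let $Y$ be the Banach space of continuous functions $h$ on $\RN$ with
\[
\|h\|:=\sup_{\RN}\rho^{2+\sigma}|h|<\infty .
\]
For $h\in Y$ define
\[
M(h)=\frac1{2\pi}\intr h,\qquad Kh(x)=-\frac1{2\pi}\intr\ln|x-y|\,h(y)\,dy,\qquad Gh=Kh-Kh(0).
\]
Then $Kh\in C^1(\RN)$, and $-\Delta Kh=-\Delta Gh=h$ in the sense of distributions. The following standard bounds are proved in Section \ref{sec5}.

\begin{lemma}\label{pot}
There is a constant $C$ such that, for all real or complex valued $h\in Y$,

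(i) $|\nabla Kh|\le C\|h\|$;

(ii) $\big|Kh(x)+M(h)\ln|x|\big|\le C\|h\|\,|x|^{-\sigma}$ for $x\ne0$;

(iii) $|Gh(x)|\le C\|h\|\,|x|^{\sigma}$;

(iv) $|Kh+M(h)\ln\rho|+|Gh+M(h)\ln\rho|\le C\|h\|$.
\end{lemma}

\subsection{The system for the densities}
Let $P(x)=\prod_j|x-p_j|^2$ and $Q(x)=\prod_j|x-q_j|^2$. Given $0<\e\le1$ and
\[
z=(f,c,g)\in X:=Y\times\R\times Y,
\]
we put $\mu=2N_2+M(f)$ and
\begin{equation}\label{ansatz}
\left\{
\begin{array}{l}
v_1(x)=\ln P(x)+c+2Kf(x)-Gg(\e x),\\[2pt]
v_2(x)=\ln Q(x)+(\mu+2)\ln\e-Kf(x)+2Gg(\e x).
\end{array}
\right.
\end{equation}
By Lemma \ref{pot}(iv), $v_i=-2b_i(z)\ln|x|+O(1)$ at infinity, where
\begin{equation}\label{bi}
b_1(z)=M(f)-\tfrac12M(g)-N_1,\qquad b_2(z)=M(g)-\tfrac12M(f)-N_2 .
\end{equation}
Taking Laplacians in \eqref{ansatz}, we see that $(v_1,v_2)$ solves \eqref{cs4} provided that
\begin{equation}\label{dens}
f(x)=F_1(x)\quad\mbox{and}\quad g(y)=\e^{-2}F_2(y/\e).
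\end{equation}
In that case $v_1-\ln P$ and $v_2-\ln Q$ are smooth, by elliptic regularity.

To write out \eqref{dens}, we introduce the following functions, which depend on $z$:
\begin{align*}
A_\e(x)&:=e^{v_1(x)}=P(x)\,e^{c+2Kf(x)-Gg(\e x)},\\
B_\e(y)&:=\e^{-2}e^{v_2(y/\e)}=\e^{\mu}Q(y/\e)\,e^{-Kf(y/\e)+2Gg(y)}.
\end{align*}
Define
\begin{equation}\label{Phi}
\Phi_\e(z):=\Big(f-A_\e\big[1-2A_\e+\e^2B_\e(\e\,\cdot)\big],\ \ M(f),\ \ g-B_\e\big[1-2\e^2B_\e+A_\e(\cdot/\e)\big]\Big).
\end{equation}
Thus every solution of $\Phi_\e(z)=(0,\gamma,0)$, for any $\gamma$, gives a solution of \eqref{cs4}. For $\e=0$ we set
\[
A_0=Pe^{c+2Kf},\qquad B_0=|y|^{\mu}e^{2Gg},\qquad\Phi_0(z):=\big(f-A_0(1-2A_0),\ M(f),\ g-B_0\big).
\]
The first two components of $\Phi_0$ do not involve $g$. We denote this pair by $\Psi(f,c)$.

\subsection{Solutions of the limit problem}
Let $v$ be as in Theorem \ref{main}, and put $f_*=\frac12e^v(1-e^v)$. Since $\gamma_1-N_1>2$, we have $e^v\le C\rho^{-4}$, so $f_*\in Y$. The function $v-\ln2-\ln P-2Kf_*$ is harmonic in $\RN$ and equals $2(M(f_*)-\gamma_1)\ln|x|+O(1)$ at infinity. By Liouville's theorem it is a constant $c_*$, and $M(f_*)=\gamma_1$. Hence
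\begin{equation}\label{base}
v-\ln2=\ln P+c_*+2Kf_*,\qquad\Psi(f_*,c_*)=(0,\gamma_1).
\end{equation}

For $\gamma>0$ let $m=m(\gamma):=N_2+1+\gamma/2$ and
\[
g^\gamma(y):=|y|^{2m-2}\Big(1+\frac{|y|^{2m}}{4m^2}\Big)^{-2}=\Delta\ln\Big(1+\frac{|y|^{2m}}{4m^2}\Big).
\]
Since $g^\gamma\le16m^4|y|^{-4}$ for $|y|\ge1$, the map $\gamma\mapsto g^\gamma$ is continuous into $Y$. Liouville's theorem again gives $Gg^\gamma=-\ln(1+|y|^{2m}/4m^2)$ and $M(g^\gamma)=2m$. If $M(f)=\gamma$, then $\mu=2m-2$. Consequently
\begin{equation}\label{liou}
B_0=g^\gamma\quad\mbox{whenever }M(f)=\gamma\mbox{ and }g=g^\gamma .
\end{equation}
Put $z_*=(f_*,c_*,g^{\gamma_1})$. From \eqref{ga1}, \eqref{bi} and the definition of $\ell_1$ we get
\begin{equation}\label{bstar}
m(\gamma_1)=\beta_2-1>3,\qquad b_1(z_*)=\beta_1,\qquad b_2(z_*)=\beta_2 .
\end{equation}

\begin{proposition}\label{conv}
There is an open ball $U\subset X$ centered at $z_*$ on which $\Phi_\e:U\to X$ is of class $C^1$ for each $0\le\e\le1$, with derivative given by pointwise differentiation. Moreover, for $z\in U$,
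\[
\|\Phi_\e(z)-\Phi_0(z)\|+\|D\Phi_\e(z)-D\Phi_0(z)\|+\|B_\e-B_0\|\le C\e^\sigma ,
\]
where $C$ does not depend on $\e$ or $z$.
\end{proposition}

\subsection{Linearized operators}
At a point as in \eqref{liou}, the derivative of the third component of $\Phi_0$ with respect to $g$ is
\[
L_\gamma\psi:=\psi-2g^\gamma G\psi .
\]

\begin{proposition}\label{inv}
(i) $D\Psi(f_*,c_*)$ is an isomorphism of $Y\times\R$.

(ii) If $\gamma>0$ is not an even integer, then $L_\gamma$ is an isomorphism of $Y$.
\end{proposition}

Propositions \ref{conv} and \ref{inv} are proved in Sections \ref{sec5} and \ref{sec4} respectively.

\section{Proof of Theorem \ref{main}: existence of solutions}\label{sec3}

\noindent\textit{Step 1.} We first vary the flux in the limit problem. By Proposition \ref{inv}(i) and the inverse function theorem, $\Psi$ is a $C^1$ diffeomorphism near $(f_*,c_*)$. For $\gamma$ close to $\gamma_1$, let
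\[
(f^\gamma,c^\gamma):=\Psi^{-1}(0,\gamma),\qquad z^\gamma:=(f^\gamma,c^\gamma,g^\gamma).
\]
Then $z^\gamma\to z_*$ as $\gamma\to\gamma_1$, and $\Phi_0(z^\gamma)=(0,\gamma,0)$ by \eqref{liou}. With respect to the splitting $X=(Y\times\R)\times Y$,
\[
D\Phi_0(z^\gamma)=\begin{pmatrix}D\Psi(f^\gamma,c^\gamma)&0\\ *&L_\gamma\end{pmatrix}.
\]
Call $\gamma$ \emph{admissible} if it is not an even integer and is so close to $\gamma_1$ that $z^\gamma$ is defined and lies in $U$. For such $\gamma$, Proposition \ref{inv}(ii) shows that $D\Phi_0(z^\gamma)$ is invertible.

\medskip\noindent\textit{Step 2.} Fix an admissible $\gamma$. We claim that, for all small $\e>0$, there is $z^\gamma_\e\in U$ with
\begin{equation}\label{ift}
\Phi_\e(z^\gamma_\e)=(0,\gamma,0),\qquad\|z^\gamma_\e-z^\gamma\|\le C_\gamma\,\e^\sigma .
\end{equation}
This is the implicit function theorem. Indeed, consider the map
\[
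z\mapsto z-D\Phi_0(z^\gamma)^{-1}\big(\Phi_\e(z)-(0,\gamma,0)\big).
\]
By Proposition \ref{conv}, for small $\e$ its derivative has norm at most $\frac12$ on a fixed small closed ball around $z^\gamma$, and it moves the center by $O(\e^\sigma)$. So it is a contraction of this ball, and its fixed point satisfies \eqref{ift}.

\medskip\noindent\textit{Step 3.} Choose admissible numbers $\gamma(k)\to\gamma_1$. By Step 2, there are $\e_1>\e_2>\cdots\to0$ such that $z_\e^{\gamma(k)}$ exists and lies within $1/k$ of $z^{\gamma(k)}$ for all $0<\e\le\e_k$. Define
\[
z_\e=(f_\e,c_\e,g_\e):=z_\e^{\gamma(k)}\quad\mbox{for }\e_{k+1}<\e\le\e_k .
\]
Then $z_\e$ is defined for all $0<\e\le\e_1$, and $z_\e\to z_*$ as $\e\to0$. The pair $(v_{1,\e},v_{2,\e})$ associated with $z_\e$ by \eqref{ansatz} solves \eqref{cs4}.

\medskip\noindent\textit{Step 4.} It remains to read off the asymptotics. The exponents are $\beta_{i,\e}=b_i(z_\e)$. They tend to $\beta_i>1$ by \eqref{bstar}, which proves (i). By \eqref{ansatz} and \eqref{base},
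\[
v_{1,\e}(x)-(v(x)-\ln2)=c_\e-c_*+2K(f_\e-f_*)(x)-Gg_\e(\e x),
\]
and this tends to zero locally uniformly by Lemma \ref{pot}(iii)--(iv). By Proposition \ref{conv}, $B_0\in Y$ depends continuously on $z$, and $B_\e-B_0\to0$ uniformly for $z\in U$. Together with \eqref{liou}, this gives
\[
\e^{-2}e^{v_{2,\e}(\cdot/\e)}\to g^{\gamma_1}\quad\mbox{in }Y .
\]
This implies (iii). It also gives $v_{2,\e}\le2\ln\e+C$ in $\RN$, which completes the proof of (ii).\hfill$\square$

\section{Invertibility of the linearized operators}\label{sec4}

\noindent\textbf{Proof of Proposition \ref{inv}.}
Let $a$ be continuous with $|a|\le C\rho^{-4}$. By Lemma \ref{pot}(i) and (iv), the functions $\rho^{2+\sigma}aKh$ with $\|h\|\le1$ are locally equicontinuous, uniformly bounded, and uniformly small at infinity. So $h\mapsto aKh$ is compact on $Y$ by the Arzel\`a-Ascoli theorem, and likewise $h\mapsto aGh$. Hence both $L_\gamma$ and
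\[
D\Psi(f_*,c_*)(\phi,t)=\Big(\phi-\tfrac12e^v(1-2e^v)(t+2K\phi),\ M(\phi)\Big)
\]
are compact perturbations of the identity. By the Fredholm alternative, it is enough to prove that they are injective.

\medskip
(i) Let $(\phi,t)$ be in the kernel, and put $w=t+2K\phi$. Then $-\Delta w=2\phi=e^v(1-2e^v)w$. Since $M(\phi)=0$, Lemma \ref{pot}(iv) shows that $w$ is bounded. Non-degeneracy gives $w=0$. Hence $\phi=0$, and then $t=0$.

\medskip
(ii) Here $m=m(\gamma)$ is not an integer. Let $L_\gamma\psi=0$ and put $w=G\psi$. Then $\Delta w+2g^\gamma w=0$, so $w$ is smooth away from the origin. Also $|w(y)|\le C|y|^\sigma$ by Lemma \ref{pot}(iii). Write $y=(2m)^{1/m}e^{s}(\cos\theta,\sin\theta)$, and let $w_k(s)$, $k=0,1,2,\dots$, be the Fourier coefficients of $w$ in $\theta$. They satisfy
\begin{equation}\label{ode}
w_k''-k^2w_k+\frac{2m^2}{\cosh^2ms}\,w_k=0,\qquad|w_k(s)|\le Ce^{\sigma s}\quad\mbox{for all }s\in\R .
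\end{equation}
For $k=0$, a basis of solutions of the differential equation is $\tanh ms$ and $ms\tanh ms-1$. No non-trivial combination of these tends to zero as $s\to-\infty$, so $w_0=0$.

For $k\ge1$, two solutions are $\xi(s)$ and $\xi(-s)$, where
\[
\xi(s)=e^{ks}(k-m\tanh ms).
\]
Since $k\neq m$, the function $e^{-ks}\xi(s)$ has non-zero limits at both ends of $\R$. So these solutions form a basis, and each non-trivial combination grows like $e^{k|s|}$ at one end at least. As $\sigma<1\le k$, the bound in \eqref{ode} forces $w_k=0$. Therefore the real function $w$ vanishes, and so does $\psi=-\Delta w$.\hfill$\square$

\section{Basic estimates}\label{sec5}

\noindent\textbf{Proof of Lemma \ref{pot}.}
Part (i) holds because $\intr|x-y|^{-1}\rho(y)^{-2-\sigma}dy$ is bounded in $x$. For (ii) and (iii), note that $|h(y)|\le\|h\|\,|y|^{-2\pm\sigma}$ with either sign. With $y=|x|\eta$ and $\omega=x/|x|$, this gives
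\begin{align*}
\big|Kh(x)+M(h)\ln|x|\big|&\le\|h\|\,|x|^{-\sigma}\intr\big|\ln|\omega-\eta|\big|\,|\eta|^{-2-\sigma}d\eta,\\
|Gh(x)|&\le\|h\|\,|x|^{\sigma}\intr\Big|\ln\frac{|\omega-\eta|}{|\eta|}\Big|\,|\eta|^{-2+\sigma}d\eta .
\end{align*}
Both integrals are independent of $\omega$. They converge because $0<\sigma<1$, the first logarithm is $O(|\eta|)$ at the origin, and the second is $O(|\eta|^{-1})$ at infinity. Finally, $|Kh(0)|+|M(h)|\le C\|h\|$, so (iv) follows from (ii) for $|x|\ge1$ and from (iii) for $|x|\le1$.\hfill$\square$

\medskip\noindent\textbf{Proof of Proposition \ref{conv}.}
The formulas for $A_\e$, $B_\e$ and $\Phi_\e$ make sense for complex $f,c,g$. We estimate them in this generality, so that Cauchy's inequalities will take care of the derivatives. By \eqref{bstar} and the choice of $\sigma$, there is $r>0$ such that
\begin{equation}\label{ball}
\re b_1(z)\ge1+\sigma,\qquad\re b_2(z)\ge1+\sigma,\qquad\kappa:=\re M(g)\ge0,\qquad\nu:=\re\mu\ge2
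\end{equation}
on the complex ball $U_{\mathbb C}$ of radius $2r$ around $z_*$. Let $U$ be the real ball of radius $r$ around $z_*$. All constants below are independent of $z\in U_{\mathbb C}$ and $\e\in[0,1]$.

\medskip\noindent\textit{Step 1.} Lemma \ref{pot}(iv) and \eqref{ball} give
\begin{align}
|A_\e(x)|&\le C\rho(x)^{2N_1-2\re M(f)}\rho(\e x)^{\kappa}\le C\rho(x)^{-2\re b_1}\le C\rho(x)^{-2-2\sigma},\label{A}\\
|B_\e(y)|&\le C(\e+|y|)^{\nu}\rho(y)^{-2\kappa}\le C\rho(y)^{-2\re b_2}\le C\rho(y)^{-2-2\sigma}.\label{B}
\end{align}
In particular, $\Phi_0$ is bounded on $U_{\mathbb C}$.

\medskip\noindent\textit{Step 2.} We claim that $\|\Phi_\e-\Phi_0\|\le C\e^\sigma$ on $U_{\mathbb C}$. For complex $a,b$ we have $|e^a-e^b|\le|a-b|\max\{|e^a|,|e^b|\}$. So \eqref{A} and Lemma \ref{pot}(iii) give
\[
|A_\e(x)-A_0(x)|\le C\rho(x)^{-2-2\sigma}|Gg(\e x)|\le C\e^\sigma\rho(x)^{-2-\sigma}.
\]
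The same bound holds for $A_\e^2-A_0^2$, since $A_\e$ and $A_0$ are bounded. Next,
\[
\big|Q(x)e^{-Kf(x)}-|x|^\mu\big|\le C\rho(x)^{\nu-\sigma}\quad\mbox{for all }x\in\RN .
\]
For $|x|\le1$ this holds because both terms are bounded. For $|x|\ge1$ it follows from $Q(x)=|x|^{2N_2}(1+O(|x|^{-1}))$ and Lemma \ref{pot}(ii). Putting $x=y/\e$ and multiplying by $|\e^\mu e^{2Gg(y)}|$, we obtain
\[
|B_\e(y)-B_0(y)|\le C\e^\sigma(\e+|y|)^{\nu-\sigma}\rho(y)^{-2\kappa}\le C\e^\sigma\rho(y)^{-2-2\sigma}.
\]
Three terms of \eqref{Phi} remain. By \eqref{A} and \eqref{B}, the terms $\e^2A_\e B_\e(\e\,\cdot)$ and $\e^2B_\e^2$ are $O(\e^2)$ in $Y$. For the last one, \eqref{A} gives $|A_\e(y/\e)|\le C\e^2(\e+|y|)^{-2}$. As $\nu\ge2$, it follows from \eqref{B} that
\[
|B_\e(y)A_\e(y/\e)|\le C\e^2(\e+|y|)^{\nu-2}\rho(y)^{-2\kappa}\le C\e^2\rho(y)^{-2-2\sigma}.
\]
This proves the claim, and also the bound for $B_\e-B_0$.

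\medskip\noindent\textit{Step 3.} The second component of $\Phi_\e$ is linear and independent of $\e$, so only the other two need attention. Fix $x\in\RN$, and let $H_\e(z)$ be $\rho(x)^{2+\sigma}$ times the value at $x$ of one of them. This scalar function is holomorphic on $U_{\mathbb C}$, being a finite linear combination of bounded linear functionals of $z$ and their exponentials. By Steps 1 and 2, $|H_\e|\le C$ and $|H_\e-H_0|\le C\e^\sigma$ on $U_{\mathbb C}$. Cauchy's inequalities on discs of radius $r$ therefore give
\[
\|DH_\e\|+\|D^2H_\e\|\le C,\qquad\|DH_\e-DH_0\|\le C\e^\sigma\quad\mbox{on }U,
\]
with $C$ independent of $x$. In particular, for $z,z'\in U$,
\[
|H_\e(z')-H_\e(z)-DH_\e(z)(z'-z)|\le C\|z'-z\|^2,\qquad\|DH_\e(z')-DH_\e(z)\|\le C\|z'-z\| .
\]
Taking the supremum over $x$, we conclude that $\Phi_\e\in C^1(U,X)$, that its derivative is the pointwise one, and that $\|D\Phi_\e-D\Phi_0\|\le C\e^\sigma$ on $U$.\hfill$\square$

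\end{document}
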